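\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\law}{\overset{(d)}{=}}

\title[A short proof of cut-off for L\'evy driven OU processes]{A short proof of the cut-off phenomenon for L\'evy driven Ornstein-Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cut-off phenomenon, coupling, Ornstein-Uhlenbeck processes, L\'evy noise, total variation distance.}
\subjclass[2020]{60G51, 60J25, 60E07, 37A25}

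\begin{document}

\begin{abstract}
In this note, we give a short proof of the theorem of Barrera and Pardo on the cut-off phenomenon, in total variation, for $d$-dimensional Ornstein-Uhlenbeck processes with small L\'evy noise. Window and profile cut-off both follow from one inequality, obtained by driving the process and its stationary version with the same noise. The only analytic tool is the continuity of translations in $L^1$. In place of the original Fourier hypothesis, the proof needs a density at a single time. As a complement, we show that window cut-off holds from every non-zero starting point if and only if the limiting distribution is not concentrated on a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

A family of ergodic processes exhibits the \emph{cut-off phenomenon} when its distance to equilibrium stays almost maximal for a long time and then falls almost to zero over a much shorter period. The notion comes from the work of Aldous and Diaconis \cite{AD} on card shuffling, and the monograph of Levin et al.\ \cite{LPW} treats it for Markov chains. For Gaussian Ornstein-Uhlenbeck processes it was studied by Lachaud \cite{La} and Barrera \cite{Ba}. Barrera and Jara \cite{BJ,BJ1} established it for coercive dynamical systems with small Brownian noise.

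Barrera and Pardo \cite{BP} considered the equation
\begin{equation}\label{sde}
\left\{
\begin{array}{r@{\;=\;}l}
\ud X^{(\epsilon)}_t & -QX^{(\epsilon)}_t\,\ud t+\sqrt{\epsilon}\,\ud\xi_t\quad\textrm{for}\quad t\ge 0,\\
X^{(\epsilon)}_0 & x_0\in\R^d\setminus\{0\},
\end{array}
\right.
\end{equation}
where $\xi$ is a L\'evy process in $\R^d$ and the eigenvalues of the real matrix $Q$ have positive real parts. Under a log-moment condition and a hypothesis on characteristic functions, they proved window cut-off in total variation as $\epsilon\to0$. They also found the profile when the leading term of $e^{-tQ}x_0$ does not oscillate. Their proof passes through two auxiliary distances, each with its own error term. It obtains the convergence in total variation of the stochastic convolution by Fourier inversion and Scheff\'e's lemma, and it handles oscillations by extracting subsequences. Later, Barrera, H\"ogele and Pardo treated the Wasserstein distance \cite{BHP1} and non-linear drifts \cite{BHP2}. Barrera et al.\ \cite{BHIV} gave a criterion for general linear processes, in which the convergence in total variation just mentioned is an assumption.

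Our purpose is to prove the theorem of \cite{BP} directly. We compare the process with a translate of its stationary version, driven by the same noise. The two share the noise of a last time interval of fixed length. If this shared part has a density, closeness in space gives closeness in total variation. The result is a single inequality, \eqref{key} below, which replaces all the steps described above.

The ingredients are classical. That an independent summand with a density turns weak convergence into convergence in total variation can be found in Parthasarathy and Steerneman \cite{PS}. Running two solutions with the same noise and smoothing over a final interval is a standard route to ergodicity; see Wang \cite{Wa} for L\'evy driven Ornstein-Uhlenbeck processes. Couplings with common noise also appear in the study of cut-off in \cite{BHP1}, in Gerencs\'er and Ottolini \cite{GO} and in Avelin \cite{Av}. From \cite{BJ1,BP} we keep the rescaling by $\sqrt\epsilon$, the comparison with translates of the limiting distribution and the expansion of $e^{-tQ}x_0$. The simplification comes from leaving the translation free in the coupling, so that one estimate serves for the upper bound, the lower bound and the profile.

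\section{Preliminaries and main results}

\subsection{Cut-off phenomenon}
For random vectors $X$ and $Y$ in $\R^d$, we write
\[
\tv(X,Y):=\sup_{B\in\mathcal{B}(\R^d)}|\Pb(X\in B)-\Pb(Y\in B)|.
\]
This distance depends only on the two laws. It does not change when the same invertible affine map is applied to $X$ and $Y$. Let $d^{(\epsilon)}(t)$ be the distance between the law of $X^{(\epsilon)}_t$ and the limiting distribution of $X^{(\epsilon)}$. We use the terminology of \cite{BY,BP}.

\begin{definition}
Let $t_\epsilon\to\infty$ and $0<w_\epsilon=o(t_\epsilon)$ as $\epsilon\to0$. The family $(X^{(\epsilon)},\epsilon>0)$ has \emph{window cut-off} at $(t_\epsilon,w_\epsilon)$ if
\begin{equation}\label{window}
\lim_{c\to-\infty}\liminf_{\epsilon\to0}d^{(\epsilon)}(t_\epsilon+cw_\epsilon)=1
\quad\textrm{and}\quad
\lim_{c\to\infty}\limsup_{\epsilon\to0}d^{(\epsilon)}(t_\epsilon+cw_\epsilon)=0.
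\end{equation}
It has \emph{profile cut-off} if, in addition, the profile function $G(c):=\lim_{\epsilon\to0}d^{(\epsilon)}(t_\epsilon+cw_\epsilon)$ exists for all $c\in\R$. In that case \eqref{window} says that $G(-\infty)=1$ and $G(\infty)=0$.
\end{definition}

\subsection{The Ornstein-Uhlenbeck process and its invariant distribution}
Let $\xi$ have generating triple $(a,\Sigma,\nu)$, and let $\mathcal{M}^+(d)$ be the set of real $d\times d$ matrices whose eigenvalues have positive real parts. For $Q\in\mathcal{M}^+(d)$, the solution of \eqref{sde} is
\[
X^{(\epsilon)}_t=e^{-tQ}x_0+\sqrt\epsilon\,I_t,\qquad\textrm{where}\quad I_t:=\int_0^te^{-(t-r)Q}\,\ud\xi_r .
\]
We assume the log-moment condition
\begin{equation}\label{log}
\E\big[\log(1\vee|\xi_1|)\big]<\infty .
\end{equation}
By Theorem 4.1 in Sato and Yamazato \cite{SY}, $I_t$ then converges in law to a random vector $Z$ as $t\to\infty$. This fact, which is needed to define $d^{(\epsilon)}$, is the only result on Ornstein-Uhlenbeck processes that we use without proof. We take $Z$ independent of $\xi$. The limiting distribution of $X^{(\epsilon)}$ is the law of $\sqrt\epsilon Z$, so
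\begin{equation}\label{scale}
d^{(\epsilon)}(t)=\tv\big(\epsilon^{-1/2}e^{-tQ}x_0+I_t,\;Z\big).
\end{equation}

For $0\le s\le t$ we have
\begin{equation}\label{split}
I_t=e^{-sQ}I_{t-s}+\int_{t-s}^te^{-(t-r)Q}\,\ud\xi_r .
\end{equation}
The two terms are independent and the second has the law of $I_s$. Letting $t\to\infty$, we obtain the invariance property
\begin{equation}\label{inv}
Z\law e^{-sQ}Z+I_s\qquad\textrm{for}\quad s\ge0 .
\end{equation}

In \cite{BP} the results are written in terms of $I^\natural_t$ and $I^\natural_\infty$, the analogues of $I_t$ and $Z$ for the process $(\xi_t-at,\,t\ge0)$. Their laws are translates of those of $I_t$ and $Z$. In particular,
\[
\Phi(h):=\tv(h+Z,Z)=\tv\big(h+I^\natural_\infty,I^\natural_\infty\big)\qquad\textrm{for}\quad h\in\R^d .
\]

\subsection{Main results}
Our regularity assumption is
\[
\textbf{(A)}\qquad\textrm{for some $\tau>0$, the random vector $I_\tau$ has a Lebesgue density $f$.}
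\]
Hypothesis \textbf{(H)} of \cite{BP} requires the characteristic function of $I^\natural_t$ to be integrable for every $t>0$, together with a uniform condition on the tails of these integrals. A law with an integrable characteristic function has a density, so \textbf{(H)} implies \textbf{(A)}.

The cut-off time is determined by the following fact from linear algebra (compare Lemma B.1 in \cite{BJ1}), which we prove in the Appendix. As observed in \cite{BHIV}, the frequencies $\theta_k$ must be allowed to range over $\R$, rather than $[0,2\pi)$.

\begin{lemma}\label{linear}
Let $Q\in\mathcal{M}^+(d)$ and $x_0\in\R^d\setminus\{0\}$. There are $\gamma>0$, integers $\ell,m\in\{1,\dots,d\}$, real numbers $\theta_1,\dots,\theta_m$ and linearly independent $v_1,\dots,v_m\in\mathbb{C}^d$ such that
\[
u(t):=\frac{e^{\gamma t}}{t^{\ell-1}}\,e^{-tQ}x_0=\sum_{k=1}^me^{it\theta_k}v_k+o(1)\qquad\textrm{as}\quad t\to\infty .
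\]
For any such data, $0<\liminf_{t\to\infty}|u(t)|\le\limsup_{t\to\infty}|u(t)|<\infty$.
\end{lemma}

The following is Theorem 2.3 of \cite{BP}, with \textbf{(H)} weakened to \textbf{(A)}.

\begin{theorem}\label{main}
Let $Q\in\mathcal{M}^+(d)$ and $x_0\in\R^d\setminus\{0\}$, and assume \eqref{log} and \textup{\textbf{(A)}}. With the notation of Lemma \ref{linear}, put, for small $\epsilon>0$,
\[
t_\epsilon:=\frac{1}{2\gamma}\ln(1/\epsilon)+\frac{\ell-1}{\gamma}\ln\ln(1/\epsilon),
\]
and let $w_\epsilon>0$ satisfy $w_\epsilon\to\gamma^{-1}$ as $\epsilon\to0$.
\begin{itemize}
\item[i)] If $\theta_1=\dots=\theta_m=0$, then $(X^{(\epsilon)},\epsilon>0)$ has profile cut-off at $(t_\epsilon,w_\epsilon)$, with profile function
\[
G_{x_0}(c)=\Phi\big((2\gamma)^{1-\ell}e^{-c}v(x_0)\big),\qquad\textrm{where}\quad v(x_0):=\sum_{k=1}^mv_k .
\]
\item[ii)] For arbitrary $\theta_1,\dots,\theta_m$, the family $(X^{(\epsilon)},\epsilon>0)$ has window cut-off at $(t_\epsilon,w_\epsilon)$.
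\end{itemize}
\end{theorem}

The idea of the proof can be read from \eqref{scale} and \eqref{inv}. The vector $h+e^{-tQ}Z+I_t$ is at distance exactly $\Phi(h)$ from $Z$, while $\epsilon^{-1/2}e^{-tQ}x_0+I_t$ is at distance $d^{(\epsilon)}(t)$ from $Z$. These two vectors have the summand $I_t$ in common, and their difference is small when $t$ is large and $h$ is close to $\epsilon^{-1/2}e^{-tQ}x_0$.

The rest of the note is arranged as follows. Section \ref{further} states a complement, which plays no role in the proof of Theorem \ref{main}. Section \ref{proofs} contains the proofs, that of Theorem \ref{main} being in Subsections \ref{prelim} and \ref{mainproof}. The Appendix proves Lemma \ref{linear} and a lemma needed only for the complement.

\section{Further results}\label{further}

Both \textbf{(H)} and \textbf{(A)} exclude compound Poisson noise, for which $I_t$ has an atom at every time. However, our proof tolerates a singular part of small mass, and this leads to the optimal hypothesis. We call $Z$ \emph{non-degenerate} if its law is not concentrated on an affine hyperplane.

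\begin{theorem}\label{sharp}
Let $Q\in\mathcal{M}^+(d)$ and assume \eqref{log}. If $Z$ is non-degenerate, the conclusions of Theorem \ref{main} hold for every $x_0\ne0$. Otherwise, there is $x_0\neq0$ such that $d^{(\epsilon)}(t)=1$ for all $t\ge0$ and all small $\epsilon$.
\end{theorem}

For instance, when $d=1$, every non-deterministic L\'evy process satisfying \eqref{log} gives profile cut-off.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}\label{prelim}
With $\tau$ and $f$ as in \textbf{(A)}, let
\[
\omega(h):=\frac12\int_{\R^d}|f(x-h)-f(x)|\,\ud x\qquad\textrm{for}\quad h\in\R^d .
\]
Then $0\le\omega\le1$ and $\omega(0)=0$, and $\omega$ is continuous because translations are continuous in $L^1$. If $U$ has the law of $I_\tau$, then for all $v,w\in\R^d$ and all Borel sets $B$,
\begin{equation}\label{shift}
|\Pb(U+v\in B)-\Pb(U+w\in B)|\le\omega(v-w).
\end{equation}
Let $(V,W)$ be any pair of random vectors independent of $U$. Integrating \eqref{shift} against the law of the pair gives
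\begin{equation}\label{smooth}
\tv(U+V,U+W)\le\E\big[\omega(V-W)\big].
\end{equation}

\begin{proposition}\label{prop}
For all $\epsilon>0$, $t\ge\tau$ and $h\in\R^d$,
\begin{equation}\label{key}
\big|d^{(\epsilon)}(t)-\Phi(h)\big|\le\E\Big[\omega\big(\epsilon^{-1/2}e^{-tQ}x_0-h-e^{-tQ}Z\big)\Big].
\end{equation}
Moreover,
\begin{equation}\label{phi}
1-2\,\Pb\big(|Z|\ge|h|/2\big)\le\Phi(h)\le\omega(h).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=\epsilon^{-1/2}e^{-tQ}x_0$. By \eqref{scale}, \eqref{inv} and the triangle inequality,
\[
\big|d^{(\epsilon)}(t)-\Phi(h)\big|\le\tv\big(y+I_t,\;h+e^{-tQ}Z+I_t\big).
\]
By \eqref{split}, $I_t=U+e^{-\tau Q}I_{t-\tau}$, where $U$ has the law of $I_\tau$ and is independent of $(I_{t-\tau},Z)$. Hence \eqref{smooth} gives \eqref{key}.

Since $Z\law I_\tau+e^{-\tau Q}Z$, inequality \eqref{smooth} also gives $\Phi(h)\le\omega(h)$. Finally, let $B=\{x:|x|<|h|/2\}$ and $q=\Pb(|Z|\ge|h|/2)$. Then $\Pb(Z\in B)=1-q$ and $\Pb(h+Z\in B)\le q$, so $\Phi(h)\ge1-2q$.
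\end{proof}

\subsection{Proof of the main result}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $t_\epsilon\to\infty$ and $w_\epsilon=o(t_\epsilon)$. Fix $c\in\R$ and write $t=t_\epsilon+cw_\epsilon$ and $L=\ln(1/\epsilon)$. Then $e^{-\gamma t}=\sqrt\epsilon\,L^{1-\ell}e^{-c\gamma w_\epsilon}$, and $t/L\to(2\gamma)^{-1}$ as $\epsilon\to0$. Therefore
\begin{equation}\label{y}
y_\epsilon:=\epsilon^{-1/2}e^{-tQ}x_0=(t/L)^{\ell-1}e^{-c\gamma w_\epsilon}\,u(t)=\big((2\gamma)^{1-\ell}e^{-c}+o(1)\big)\,u(t).
\end{equation}
Since $e^{-tQ}Z\to0$, inequality \eqref{key} and bounded convergence show that, for any vectors $h_\epsilon\in\R^d$,
\begin{equation}\label{limit}
y_\epsilon-h_\epsilon\to0\qquad\textrm{implies}\qquad d^{(\epsilon)}(t)-\Phi(h_\epsilon)\to0 .
\end{equation}

For part (ii), take $h_\epsilon=y_\epsilon$. By \eqref{y} and Lemma \ref{linear}, there are constants $b_1,b_2>0$, not depending on $c$, such that $b_1e^{-c}\le|y_\epsilon|\le b_2e^{-c}$ once $\epsilon$ is small enough. Thus \eqref{limit} and \eqref{phi} give
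\[
1-2\,\Pb\big(|Z|\ge b_1e^{-c}/2\big)\le\liminf_{\epsilon\to0}d^{(\epsilon)}(t)\le\limsup_{\epsilon\to0}d^{(\epsilon)}(t)\le\sup_{|h|\le b_2e^{-c}}\omega(h).
\]
The left-hand side tends to $1$ as $c\to-\infty$, and the right-hand side tends to $0$ as $c\to\infty$. This proves \eqref{window}.

For part (i), we have $u(t)\to v(x_0)$, and in particular $v(x_0)\in\R^d$. By \eqref{y} we may take $h_\epsilon=(2\gamma)^{1-\ell}e^{-c}v(x_0)$ in \eqref{limit}, which gives $d^{(\epsilon)}(t)\to G_{x_0}(c)$. The limits of $G_{x_0}$ at $\pm\infty$ are given by \eqref{window}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}
Suppose that $Z$ is non-degenerate. By Lemma \ref{nonsing}, the singular part of the law of $I_1$ has mass $p<1$. By \eqref{split}, $I_n$ is a sum of invertible linear images of $n$ independent copies of $I_1$. A convolution is absolutely continuous as soon as one factor is, so the singular part of the law of $I_n$ has mass at most $p^n$. Let $f_n$ be the density of its absolutely continuous part. Then \eqref{shift} holds with $\tau=n$ and with $\omega$ replaced by the bounded continuous function
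\[
\omega_n(h):=p^n+\frac12\int_{\R^d}|f_n(x-h)-f_n(x)|\,\ud x .
\]
Hence so does Proposition \ref{prop}. It follows that $\limsup_{h\to0}\Phi(h)\le p^n$ and, in the situation of \eqref{limit}, that $\limsup_{\epsilon\to0}|d^{(\epsilon)}(t)-\Phi(h_\epsilon)|\le p^n$. As $n$ is arbitrary, $\Phi(h)\to0$ as $h\to0$ and \eqref{limit} holds. The proof of Theorem \ref{main} now applies, with $\Phi$ in place of $\omega$ in its last display.

Suppose instead that $\langle z,Z\rangle=\beta$ almost surely, for some $z\ne0$ and $\beta\in\R$. Let $z_0$ be a point in the support of $Z$. By \eqref{inv}, the independent variables $\langle z,e^{-tQ}Z\rangle$ and $\langle z,I_t\rangle$ have sum $\beta$. So both are constant, and $\langle z,I_t\rangle=\beta-\langle z,e^{-tQ}z_0\rangle$. For $x_0=z$ we get, almost surely,
\[
\big\langle z,\epsilon^{-1/2}X^{(\epsilon)}_t\big\rangle-\beta=\big\langle z,e^{-tQ}(\epsilon^{-1/2}z-z_0)\big\rangle .
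\]
The right-hand side is analytic in $t$ and, for small $\epsilon$, non-zero at $t=0$. Hence $d^{(\epsilon)}(t)=1$ for arbitrarily large $t$. The distance of a Markov process to an invariant law is non-increasing in time, so $d^{(\epsilon)}(t)=1$ for all $t\geq 0$.
\end{proof}

\appendix
\section{Tools}

\begin{proof}[Proof of Lemma \ref{linear}]
Decompose $x_0=\sum_\lambda x_\lambda$ along the generalised eigenspaces of $Q$ in $\mathbb{C}^d$. Since $(\lambda-Q)^dx_\lambda=0$,
\[
e^{-tQ}x_0=\sum_\lambda\sum_{j=0}^{d-1}t^je^{-\lambda t}x_{\lambda,j},\qquad\textrm{where}\quad x_{\lambda,j}:=\frac{(\lambda-Q)^jx_\lambda}{j!}.
\]
Consider the pairs $(\lambda,j)$ with $x_{\lambda,j}\ne0$. Let $\gamma$ be the least value of $\Re\lambda$ among them, and let $\ell-1$ be the largest $j$ among those with $\Re\lambda=\gamma$. List the pairs attaining both values as $(\gamma-i\theta_k,\ell-1)$, $k=1,\dots,m$, and call their coefficients $v_k$. Every other term is $o(t^{\ell-1}e^{-\gamma t})$, which gives the expansion. The $v_k$ are non-zero and lie in distinct generalised eigenspaces, so they are linearly independent.

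For any linearly independent $v_k$, the continuous function $|\sum_kz_kv_k|$ has no zero on the compact set $\{|z_1|=\dots=|z_m|=1\}$. It is therefore bounded away from $0$ and $\infty$ there, which gives the last assertion.
\end{proof}

The next lemma is used only for Theorem \ref{sharp}. It is a finite-time relative of Yamazato's theorem \cite{Ya} that a non-degenerate $Z$ has a density. The proof uses the known device of varying the jump times; see Nourdin and Simon \cite{NS} and Simon \cite{Si}.

\begin{lemma}\label{nonsing}
If $Z$ is non-degenerate, the law of $I_1$ has a non-zero absolutely continuous part.
\end{lemma}

\begin{proof}
In the L\'evy-It\^o decomposition, the Gaussian part $N$ of $I_1$ has covariance matrix $\int_0^1e^{-sQ}\Sigma e^{-sQ^T}\ud s$. It has a density on the range $F$ of this matrix. We may assume that $r:=d-\dim F\ge1$, since otherwise $I_1$ has a density.

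We claim that $F$ and the vectors $Qe^{-sQ}y$, with $s\in(0,1)$ and $y\in\operatorname{supp}\nu$, span $\R^d$. Let $z$ be orthogonal to all of them. Then, on $(0,1)$, the function $s\mapsto\Sigma e^{-sQ^T}z$ vanishes and each function $s\mapsto\langle z,e^{-sQ}y\rangle$ is constant. These functions are analytic and tend to $0$ at infinity, so they vanish for all $s\ge0$. Thus neither the Brownian part nor the jumps of $\xi$ contribute to $\langle z,I_t\rangle$. This variable is therefore deterministic, and so is its limit $\langle z,Z\rangle$. Hence $z=0$, as claimed.

Choose pairs $(s_j^*,y_j^*)$ as above, $1\le j\le r$, such that the vectors $Qe^{-s_j^*Q}y_j^*$ span a complement of $F$. For $y=(y_1,\dots,y_r)$, define
\[
\Psi_y:F\times(0,1)^r\to\R^d,\qquad\Psi_y(x,s):=x+\sum_{j=1}^re^{-s_jQ}y_j .
\]
Its Jacobian determinant $\Delta(s,y)$ does not depend on $x$, is continuous, and is non-zero at $(s^*,y^*)$.

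Fix $0<\delta<\min_j|y_j^*|$. With positive probability, $\xi$ has exactly $r$ jumps of norm larger than $\delta$ during $(0,1)$. Conditionally on this event, $I_1$ has the law of $\Psi_Y(N,S)+M$. Here the $S_j$ are uniform on $(0,1)$, the $Y_j$ follow the normalised restriction of $\nu$ to $\{|y|>\delta\}$, the vector $M$ collects the drift and the small jumps, and all these variables and $N$ are independent. The event $\{\Delta(S,Y)\ne0\}$ has positive probability, because $(s^*,y^*)$ lies in the support of $(S,Y)$. On the set where $\Delta(\cdot,y)\ne0$, the map $\Psi_y$ is a local diffeomorphism, so preimages of null sets are null there. Conditioning on $(Y,M)$, we obtain
\[
\Pb\big(\Psi_Y(N,S)+M\in B,\ \Delta(S,Y)\ne0\big)=0
\]
for every Lebesgue null set $B$. Hence the law of $I_1$ is not carried by a null set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, \emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93} (1986), 333--348.

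\bibitem{Av} B. Avelin, \emph{Absorption cutoff and stationary singularities for rounded Gaussian random dynamical systems}, arXiv:2608.15914.

\bibitem{Ba} G. Barrera, \emph{Abrupt convergence for a family of Ornstein-Uhlenbeck processes}, Braz. J. Probab. Stat. \textbf{32} (2018), 188--199.

\bibitem{BHIV} G. Barrera, M. A. H\"ogele, P. Ilmonen and L. Viitasaari, \emph{Cut-off phenomenon and asymptotic mixing for multivariate general linear processes}, arXiv:2502.07911.

\bibitem{BHP1} G. Barrera, M. A. H\"ogele and J. C. Pardo, \emph{Cutoff thermalization for Ornstein-Uhlenbeck systems with small L\'evy noise in the Wasserstein distance}, J. Stat. Phys. \textbf{184} (2021); arXiv:2009.10590.

\bibitem{BHP2} G. Barrera, M. A. H\"ogele and J. C. Pardo, \emph{The cutoff phenomenon in total variation for nonlinear Langevin systems with small layered stable noise}, Electron. J. Probab. \textbf{26} (2021); arXiv:2011.10806.

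\bibitem{BJ} G. Barrera and M. Jara, \emph{Abrupt convergence for stochastic small perturbations of one dimensional dynamical systems}, J. Stat. Phys. \textbf{163} (2016), 113--138.

\bibitem{BJ1} G. Barrera and M. Jara, \emph{Thermalisation for small random perturbations of dynamical systems}, Ann. Appl. Probab. \textbf{30} (2020), 1164--1208.

\bibitem{BP} G. Barrera and J. C. Pardo, \emph{Cut-off phenomenon for Ornstein-Uhlenbeck processes driven by L\'evy processes}, Electron. J. Probab. \textbf{25} (2020), no. 15, 1--33; arXiv:1812.07184. Numbering refers to the arXiv version.

\bibitem{BY} J. Barrera and B. Ycart, \emph{Bounds for left and right window cutoffs}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{11} (2014), 445--458.

\bibitem{GO} B. Gerencs\'er and A. Ottolini, \emph{Cutoff for a class of auto-regressive models with vanishing additive noise}, arXiv:2209.01474.

\bibitem{La} B. Lachaud, \emph{Cut-off and hitting times of a sample of Ornstein-Uhlenbeck processes and its average}, J. Appl. Probab. \textbf{42} (2005), 1069--1080.

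\bibitem{LPW} D. Levin, Y. Peres and E. Wilmer, \emph{Markov chains and mixing times}, Amer. Math. Soc., Providence, 2009.

\bibitem{NS} I. Nourdin and T. Simon, \emph{On the absolute continuity of L\'evy processes with drift}, Ann. Probab. \textbf{34} (2006), 1035--1051.

\bibitem{PS} K. R. Parthasarathy and T. Steerneman, \emph{A tool in establishing total variation convergence}, Proc. Amer. Math. Soc. \textbf{95} (1985), 626--630; corrigendum, \textbf{99} (1987), 600.

\bibitem{SY} K. Sato and M. Yamazato, \emph{Operator-selfdecomposable distributions as limit distributions of processes of Ornstein-Uhlenbeck type}, Stochastic Process. Appl. \textbf{17} (1984), 73--100.

\bibitem{Si} T. Simon, \emph{On the absolute continuity of multidimensional Ornstein-Uhlenbeck processes}, Probab. Theory Related Fields \textbf{151} (2011), 173--190.

\bibitem{Wa} J. Wang, \emph{On the exponential ergodicity of L\'evy-driven Ornstein-Uhlenbeck processes}, J. Appl. Probab. \textbf{49} (2012), 990--1004; arXiv:1205.4510.

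\bibitem{Ya} M. Yamazato, \emph{Absolute continuity of operator-self-decomposable distributions on $\R^d$}, J. Multivariate Anal. \textbf{13} (1983), 550--560.

\end{thebibliography}

\end{document}
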